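# LISA stochastic-background searches: from known to unknown noise spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** The third Mock LISA Data Challenge recovered an isotropic background with $\Omega_{\rm gw}\sim10^{-11}$ in stationary instrument noise of known spectral shape. Here we prove that neither stationarity nor known shapes are needed. We let the six photodetector spectra be arbitrary, and the six proof-mass acceleration spectra be arbitrary nonnegative mixtures of white and red power laws. All twelve spectra, and the three unequal arms, may change from one data segment to the next. We construct prior-free confidence limits with guaranteed coverage for any amount of data. For a symmetric, stationary instrument with finitely many noise components, the underlying estimators attain the Cramér–Rao bounds of parametric models in which that number is known, and no valid analysis does better. For the current LISA design, four years of data and no foregrounds, the detection statistic has a standard deviation below $1.4\times10^{-13}$, about six times the limit for perfectly known noise.

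## 1. The stochastic-background challenge

The Laser Interferometer Space Antenna (LISA) must distinguish a stochastic gravitational-wave (GW) background from its own noise without a second detector. The Mock LISA Data Challenges (MLDCs) first posed this problem in dataset 3.5. Babak et al. [1] report that two groups recovered $\Omega_{\rm gw}=1.123\times10^{-11}$ to within 10%. The noise levels in that dataset were randomized by $\pm20\%$, but the noises were stationary and their shapes were disclosed [2]. The available methods fall into three groups:

- **Known shapes.** Adams and Cornish [3] and Hartwig et al. [4] fit unequal noise levels while keeping the spectral shapes fixed. Detection thresholds of a few times $10^{-13}$ are reached in [3].
- **Splines with priors.** Baghi et al. [5] reach $2.5\times10^{-13}$ with one smooth spectrum shared by all links and a single noise transfer function. With general smooth deviations, Muratore, Gair and Speri [6] find a loss of one to two orders of magnitude relative to known noise. Recent analyses [7, 8] fit proof-mass and photodetector splines separately. They assume stationary, identical spacecraft, and their thresholds depend on a prior centered on the true noise.
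- **No spectral model.** The Sagnac channel can calibrate the noise [9, 10], but it hardly sees the proof masses. On its own it can therefore establish only loud backgrounds [11].

In this paper we replace the noise templates and priors with one qualitative hypothesis: *acceleration noise is a sum of power laws, none of which rises with frequency*. Their number, slopes and amplitudes are unknown and may vary in time. The MLDC noise has this form. So does the description of the LISA Pathfinder noise as a decaying Brownian floor plus a fluctuating red tail [12].

Under this hypothesis we obtain confidence limits that are always valid (Theorem 1) and have the best possible asymptotic error scale (Theorem 2). To our knowledge, no earlier LISA search for weak backgrounds with a nonparametric noise model has either guarantee. The main step is to show that the exact LISA response is a sum of *rising* power laws. A fit to a few noise components then automatically errs on the safe side for all the others.

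Sections 2–4 treat the three contributions to the data, sections 5 and 6 prove the theorems, and section 7 gives sensitivities. Section 8 discusses the assumptions. All results are analytic, and the other source classes of [1] are not considered.

## 2. Photodetector noise (arbitrary spectra)

We set $c=1$ and $\omega=2\pi f$. The data consist of $S$ segments, within each of which the armlengths $L_{ij}=L_{ji}$ are constant and known. Let $u_{ij}=\omega L_{ij}$ and $D_{ij}=e^{-iu_{ij}}$. In displacement units, the link from spacecraft $j$ to spacecraft $i$ measures

$$\eta_{ij}=D_{ij}p_j-p_i+n_{ij}+\delta_{ij}+D_{ij}\delta_{ji}+\frac12\int_0^{L_{ij}}e^{-i\omega\ell}H_{ij}(\ell)\,d\ell . \tag{1}$$

Here $p_i$, $n_{ij}$ and $\delta_{ij}$ are the laser, photodetector and proof-mass noises, and $H_{ij}(\ell)$ is the strain along the arm at distance $\ell$ from spacecraft $i$. As in MLDC 3.5, the twelve secondary noises are mutually independent. The background is isotropic and unpolarized, with

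$$\Omega_{\rm gw}(f)=\Omega\,(f/f_*)^\alpha$$

for a given $\alpha>-1$.

We use frequencies $0<f_1<\dots<f_K$ at which all $u_{ij}<\pi/2$, and we adopt the usual Whittle model. Conditionally on earlier segments, the Fourier amplitudes of a segment are circular complex Gaussians, independent across frequencies, with variances equal to the one-sided spectra. These spectra may depend on the segment and on the past.

Define

$$q_{ij}=\frac{\bar D_{ij}\eta_{ij}+\eta_{ji}}{2\sin u_{ij}},\qquad x_1=q_{12}-q_{13},\quad x_2=q_{23}-q_{21},\quad x_3=q_{31}-q_{32}.$$

The laser term in $q_{ij}$ is $-ip_i$, so it cancels in the $x_i$. They are rescaled Michelson observables of time-delay interferometry (TDI). Following the idea of calibrating noise with TDI spectra and cross-spectra [9, 10, 13], we form

$$Y=-\frac{\omega^4}{6}\Big[\sum_i|x_i|^2+2\sum_{i<j}\sec u_{ij}\,{\rm Re}(x_i\bar x_j)\Big]. \tag{2}$$

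**Lemma 1.** *For any armlengths and any twelve noise spectra,*

$$\mathbb E\,Y(f)=a(f)+\Omega\,g(f), \tag{3}$$

*where $a$ is the mean of the six acceleration spectra and $g$ is determined by the geometry and by the assumed spectral shape.*

*Proof.* A noise on arm $ij$ enters only $q_{ij}$ and $q_{ji}$. Its contribution to $6Y/\omega^4$ is

$$-|q_{ij}|^2-|q_{ji}|^2+2\sec u_{ij}\,{\rm Re}(q_{ij}\bar q_{ji}).$$

Photodetector noise gives $(q_{ij},q_{ji})=n_{ij}(\bar D_{ij},1)/(2\sin u_{ij})$, for which this vanishes. Proof-mass noise gives $\delta_{ij}(\cos u_{ij},1)/\sin u_{ij}$, for which it equals $|\delta_{ij}|^2$. Cross terms between independent processes have zero mean, and the GW term is proportional to $\Omega$. ∎

For equal arms,

$$6Y/\omega^4=(\sec u-1)\sum_i|x_i|^2-\sec u\,\Big|\sum_ix_i\Big|^2. \tag{4}$$

If the noises are also identical across links, the orthonormal combinations $A$, $E$ and $T=\sum_i x_i/\sqrt3$ are independent. The right side of (4) becomes $(\sec u-1)(|A|^2+|E|^2)-(1+2\sec u)|T|^2$. The three squared moduli are exponential variables, so

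$$v\equiv{\rm Var}\,Y=\tfrac12(a+\Omega g+\nu)^2+\nu^2,\qquad \nu=\frac{(2+\cos u)[N+2(1-\cos u)a]}{6\cos u\,(1+\cos u)}+\nu_{\rm gw}. \tag{5}$$

Here $\nu=\omega^4(1+2\sec u)\mathbb E|T|^2/6$, its GW part is $\nu_{\rm gw}$, and $N$ is $\omega^4$ times the photodetector spectrum.

Formula (5) also bounds the variance for unequal noises lying below $a$ and $N$. Indeed, a Hermitian form with matrix $Q$ has variance ${\rm tr}(QCQC)$, which increases with the covariance $C$.

## 3. Stochastic background (rising power laws)

**Lemma 2.** *For equal arms, $g=g_0R(u)$, where*

$$g_0=\frac{9\pi^2}{10}H_0^2L^2f\,(f/f_*)^\alpha,\qquad R(u)=\sum_{n\ge0}R_nu^{2n}\quad(|u|<\pi/2),$$

*with $R_0=1$ and every $R_n>0$. For $u\le0.53$ we also have $R\le1+u^2$ and $\nu_{\rm gw}\le0.002\,\Omega g_0$.*

*Proof.* Take a linearly polarized plane wave. Let $h_{ij}$ be its real projection on arm $ij$, and $\mu_{ij}$ the cosine between its propagation direction $\hat{\bf k}$ and the direction from $i$ to $j$. Write $\langle\cdot\rangle$ for the average over direction and polarization, and $\|\cdot\|$ for the corresponding rms, normalized to $\|h\|=1$. The polarization average of $h^2$ is proportional to $(1-\mu^2)^2$, so

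$$\|h\mu\|^2=\tfrac17,\qquad\|h\mu^2\|^2=\tfrac1{21},\qquad\|h\mu^3\|^2=\tfrac5{231}.$$

Also $\langle h_{12}h_{13}\rangle=P_2(\cos60^\circ)=-1/8$, which gives $\|h_{12}-h_{13}\|=3/2$.

For a power series $F=\sum F_mu^m$, put $|F|_*=\sum\|F_m\|(\pi/2)^m$. This norm is submultiplicative for products with scalar series and, by Cauchy–Schwarz, for averaged products. The series $u/\sin u$ and $\tan(u/2)$ have nonnegative coefficients, so their norms are $\pi/2$ and $1$.

*First term of (4).* By (1), the GW part of $q_{ij}$ is the wave's phase at spacecraft $i$ times $h_{ij}\Lambda(\mu_{ij})/(2\omega)$, where

$$\Lambda(\mu)=\frac{u}{\sin u}\int_0^1\cos[u(1-y)]\,e^{-iu\mu y}dy=\frac{\sin u-\mu\sin\mu u-i\mu(\cos\mu u-\cos u)}{(1-\mu^2)\sin u}.$$

Expanding the numerator gives $\Lambda=1+\Lambda_1-i[\mu\tan(u/2)+\Lambda_2]$, with

$$\Lambda_1=\frac u{\sin u}\sum_{m\ge1}\frac{(-1)^m(\mu^2+\mu^4+\dots+\mu^{2m})u^{2m}}{(2m+1)!},$$

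$$\Lambda_2=\frac u{\sin u}\sum_{m\ge2}\frac{(-1)^{m+1}(\mu^3+\mu^5+\dots+\mu^{2m-1})u^{2m-1}}{(2m)!}.$$

Therefore

$$|h\Lambda_1|_*\le\frac{\pi}{2\sqrt{21}}\sum_{m\ge1}\frac{m(\pi/2)^{2m}}{(2m+1)!}<0.18,\qquad |h\Lambda_2|_*\le\sqrt{\frac5{231}}\sum_{m\ge2}\frac{(m-1)(\pi/2)^{2m}}{(2m)!}<0.044 .$$

Let $\Delta[F]=\frac23[h_{12}F(\mu_{12})-h_{13}F(\mu_{13})]$. Then $\|\Delta[1]\|=1$, $\|\Delta[\mu]\|<0.504$, $|\Delta[\Lambda_1]|_*<0.24$ and $|\Delta[\Lambda_2]|_*<0.059$. It follows that

$$\langle|\Delta[\Lambda]|^2\rangle=1+d\tan^2(u/2)+F_1,\qquad0\le d<0.255,$$

where $F_1$ is even, $F_1(0)=0$, and

$$|F_1|_*\le2(0.24)+0.24^2+2(0.504)(0.059)+0.059^2<0.61 .$$

*Second term of (4).* Summing $q_{ij}-q_{ji}$ around the triangle gives $|\sum_ix_i|=L|J|/[2\cos(u/2)]$, where

$$J=\sum_{ij=12,23,31}h_{ij}\,e^{-i\omega\hat{\bf k}\cdot{\bf r}_{ij}}\int_{-1/2}^{1/2}\sin(uy)\sin(u\mu_{ij}y)\,dy .$$

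The arm midpoints ${\bf r}_{ij}$ lie at distance $L/(2\sqrt3)$ from the centroid. Majorizing each factor gives

$$|J|_*\le\frac3{\sqrt7}\,e^{\pi/(4\sqrt3)}\int_{-1/2}^{1/2}\sinh^2(\pi y/2)\,dy<0.42 .$$

Hence the even series $F_2=\frac8{27}(u/\sin u)^2\langle|J|^2\rangle$, which is $O(u^4)$, has $|F_2|_*<0.13$.

*Positivity.* The strain along a fixed direction has spectrum $2H_0^2\Omega_{\rm gw}/(5\pi^2f^3)$. Inserting both terms in (4) yields $g=g_0R$, with

$$R=B(u)\,[1+d\tan^2(u/2)+F_1-F_2],\qquad B(u)=\frac{2(\sec u-1)}{u^2}=\sum_n B_nu^{2n}.$$

The partial-fraction expansion of the secant shows that $B_n(\pi/2)^{2n}$ is a positive constant times $\sum_{j\ge0}(-1)^j(2j+1)^{-2n-3}$. This sum increases with $n$, so $B_{n-m}\le(\pi/2)^{2m}B_n$. The tangent term contributes only nonnegative coefficients, and therefore

$$R_n\ge B_n(1-0.61-0.13)>0.$$

Finally, for $u\le0.53$ we have $B\le1+0.48u^2$. The last two claims follow from $R\le B[1+(2u/\pi)^2]$ and $\nu_{\rm gw}\le\Omega g_0BF_2\le0.13\,\Omega g_0B(2u/\pi)^4$. ∎

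## 4. Proof-mass noise (white and red power laws)

Our hypothesis is that in every segment

$$a(f)=\int_{(-\infty,0]}f^\beta\,dM(\beta) \tag{6}$$

for some nonnegative measure $M$. If each proof mass satisfies (6), so does their mean. We impose no bound on the noise level.

For weights $w=(w_1,\dots,w_K)$, define $W(\beta)=\sum_kw_kf_k^\beta$. Then $w\cdot a=\int W\,dM$. We therefore seek weights for which $W$ has a single sign on $\beta\le0$.

Choose distinct negative exponents $\beta_1,\dots,\beta_r$, with $K\ge2r+3$, and positive numbers $v_k$. Put

$$\mathcal V_-={\rm span}\{1,\ f^{\beta_j},\ f^{\beta_j}\ln f\ :\ j\le r\},\qquad\mathcal V_+=\mathcal V_-+{\rm span}\{\ln f\}.$$

Let $\rho^\pm$ be the residual of the equal-arm $g$ after a least-squares fit by $\mathcal V_\pm$ with weights $1/v_k$. Define

$$I_\pm=\sum_k\frac{(\rho_k^\pm)^2}{v_k},\qquad w_k^\pm=\frac{\rho_k^\pm}{v_kI_\pm}. \tag{7}$$

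These are the ordinary efficient weights of a parametric noise fit. The next lemma shows that they control the whole class (6).

**Lemma 3.** *For every such choice, $I_\pm>0$ and $w^\pm\cdot g=1$. Every spectrum of the form (6) satisfies*

$$w^-\cdot a\le0\le w^+\cdot a .$$

*Moreover, $W_-'(0)>0$.*

The proof uses the classical zero counting of Chebyshev systems [14], as applied to sparse positive measures in [15]. We need Descartes' rule of signs in this form: if $w\ne0$ has at most $m$ sign changes, then $W$ has at most $m$ real zeros, counted with multiplicity.

*Proof.* Let $\mathcal V$ be either space, and $m$ its dimension. It is the kernel of a product $\mathcal L$ of $m$ operators $f\partial_f-\beta$ with $\beta\le0$. Since $(f\partial_f-\beta)F=f^{\beta+1}(f^{-\beta}F)'$, Rolle's theorem shows that each factor lowers the number of zeros by at most one.

By Lemma 2, $g$ is a positive combination of the positive powers $f^{1+\alpha+2n}$. Thus $\mathcal L(g-P)=\mathcal Lg>0$ for all $P\in\mathcal V$, and $g-P$ has at most $m$ zeros. Similarly, a nonzero $P\in\mathcal V$ has at most $m-1$ zeros. Since $K>m$, the function $g$ and a basis of $\mathcal V$ are linearly independent on our frequencies. This gives $I>0$, and orthogonality of the residual gives $w\cdot g=1$.

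The residual has at most $m$ zeros, so $w$ has at most $m$ sign changes, and $W$ has at most $m$ real zeros. Orthogonality to $\mathcal V$ already supplies all $m$. There is a double zero at each $\beta_j$, and a zero at $0$ that is simple for $W_-$ and double for $W_+$.

Consequently $W$ has a single sign on $\beta>0$. That sign is positive, because $w\cdot g=1$ is a positive combination of the values $W(1+\alpha+2n)$. Hence $W_-'(0)>0$, and $W_-\le0\le W_+$ on $\beta\le0$. ∎

## 5. Confidence limits (finite datasets)

We choose the weights from the first $\lfloor S^{3/4}\rfloor$ segments, which we then set aside. Let $\bar Y_k$ and $\hat v_k$ be their sample means and variances, and fix any $\beta_{\min}<0$. Find the smallest $\hat r\le(K-3)/2$ for which

$$\Big|\bar Y_k-\hat\Omega g(f_k)-\hat A_0-\sum_{j=1}^{\hat r}\hat A_jf_k^{\hat\beta_j}\Big|\le S^{-1/3}\hat v_k^{1/2}\quad\text{for all }k \tag{8}$$

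has a solution with nonnegative amplitudes and $\hat\beta_j\in[\beta_{\min},0]$. Minimality makes the $\hat\beta_j$ distinct and negative. If there is no solution, take $\hat r=0$. Compute (7) with these $\hat\beta_j$ and $\hat v_k$, using the equal-arm $g$ at the mean armlength.

For each remaining segment $s$, with true response $g_s$, set

$$U_s^\pm=\frac{w^\pm\cdot Y_s}{w^\pm\cdot g_s}.$$

The denominators are known and equal $1$ for fixed equal arms. A segment is omitted if a denominator is not positive. Lemmas 1 and 3 give, conditionally on the past,

$$\mathbb EU_s^-\le\Omega\le\mathbb EU_s^+. \tag{9}$$

To turn (9) into confidence limits we use products of nonnegative factors, as in Catoni's estimator and in estimation by betting [16]. Because the noise level is unbounded, we need a factor that works at every variance:

$$\varphi(z)=\begin{cases}0,&z<-1/2,\\1+z,&-1/2\le z\le1/4,\\5/4,&z>1/4.\end{cases}$$

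**Lemma 4.** *If $Z$ has a log-concave distribution and $\mathbb EZ\le0$, then $\mathbb E\varphi(Z)\le1$.*

*Proof.* The case of constant $Z$ is immediate. Since $\varphi$ is nondecreasing, we may shift $Z$ so that $\mathbb EZ=0$. Its distribution function $G$ is log-concave [17], and $G(Z)$ is uniform. Jensen's inequality then gives Grünbaum's bound $\ln G(0)\ge\mathbb E\ln G(Z)=-1$. We have

$$\mathbb E\varphi(Z)=\tfrac54-\tfrac12G(-\tfrac12)-\int_{-1/2}^{1/4}G(z)\,dz .$$

Suppose first that $G(-\frac12)=0$, or that the right derivative of $\ln G$ at $-\frac12$ is at least $2$. By concavity, $\int_{-\infty}^{-1/2}G\le\frac12G(-\frac12)$. Hence

$$\mathbb E\varphi(Z)\le\tfrac54-\int_{-\infty}^{1/4}G=\tfrac54-\mathbb E(\tfrac14-Z)_+\le1.$$

Otherwise, concavity gives $G(z)\ge G(0)e^{2z}$ on $[-\frac12,0]$, while $G\ge G(0)$ on $[0,\frac14]$. Then $\mathbb E\varphi(Z)\le\frac54-\frac34G(0)\le\frac54-\frac3{4e}<1$. ∎

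Fix an error probability $\epsilon$. Let $\tau=\sqrt{2\ln(1/\epsilon)}$ and $\lambda_\pm=\tau\sqrt{I_\pm/S}$, with the fitted $I_\pm$. Our limits are

$$\Omega_-=\sup\Big\{\theta:\prod_s\varphi\big(\lambda_-(U_s^--\theta)\big)\ge\frac1\epsilon\Big\},\qquad \Omega_+=\inf\Big\{\theta:\prod_s\varphi\big(\lambda_+(\theta-U_s^+)\big)\ge\frac1\epsilon\Big\}.$$

**Theorem 1.** *In the model of section 2, allow arbitrary photodetector spectra and arbitrary acceleration spectra of the form (6), all unequal and varying between segments. For every $S$ and every $\Omega\ge0$,*

$$P(\Omega_->\Omega)\le\epsilon,\qquad P(\Omega_+<\Omega)\le\epsilon .$$

*In particular, claiming a detection when $\Omega_->0$ has false-alarm probability at most $\epsilon$.*

*Proof.* Given the past, $U_s^-$ is a Hermitian form in circular Gaussians. After diagonalization it is a real linear combination of independent exponential variables. It is therefore log-concave, since convolution preserves log-concavity [17].

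At $\theta=\Omega$, Lemma 4 and (9) show that each factor has conditional mean at most $1$. The product thus has mean at most $1$, and by Markov's inequality it reaches $1/\epsilon$ with probability at most $\epsilon$. The product is nonincreasing in $\theta$, so $\Omega_->\Omega$ implies this event. The argument for $\Omega_+$ is symmetric. ∎

The fit (8) need not be correct for Theorem 1 to hold. A poor fit costs only sensitivity.

For a stationary instrument one may instead use the Student limits

$$\tilde\Omega_\pm=\bar U^\pm\pm z_\epsilon\,{\rm se}(\bar U^\pm),$$

where se is the sample standard error, $\Phi(z_\epsilon)=1-\epsilon$, and $\Phi$ is the normal distribution function. The Berry–Esseen bound for Student's statistic [18] limits the error of the normal approximation, for $n$ independent identically distributed terms, to a universal constant times their standardized third absolute moment over $\sqrt n$. A linear combination of independent exponentials has kurtosis at most $9$, so that moment is at most $3$. By (9), each Student limit fails with probability at most $\epsilon+O(S^{-1/2})$, uniformly over the noise class.

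## 6. Optimal accuracy (long datasets)

We now evaluate these limits on the instrument used in standard forecasts. It is stationary, has equal arms, and has identical noises on all links, with $N(f_k)>0$ and

$$a(f)=A_0+\sum_{j=1}^rA_jf^{\beta_j},\qquad A_0,\dots,A_r>0,\quad\beta_{\min}<\beta_1<\dots<\beta_r<0 .$$

None of the noise properties, including $r$, is disclosed to the analyst. We keep $K\ge2r+3$ fixed and let $S\to\infty$. The amplitude $\Omega$ may be fixed or tend to zero.

Define $\sigma_\pm=(SI_\pm)^{-1/2}$ from (7), using the true exponents and the limiting variances (5). The proof below identifies $\sigma_-$ as the Cramér–Rao bound for an analyst who knows $r$ and fits the $A_j$, $\beta_j$ and $N(f_k)$. Likewise, $\sigma_+$ is the bound when the slope of the white term is also fitted.

**Theorem 2.** *For this instrument and every $t>0$:*

*(a) Both $P(\Omega_->\Omega-t\sigma_-)$ and $P(\Omega_+<\Omega+t\sigma_+)$ tend to $\Phi(t-\tau)$. For the Student limits they tend to $\Phi(t-z_\epsilon)$.*

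*(b) Consider any limits computed from the full TDI data whose error probabilities are at most $\epsilon+o(1)$, uniformly over stationary noises obeying (6). The two probabilities in (a) are then at most $\Phi(t-z_\epsilon)+o(1)$. For the lower limit we assume $\Omega\ge t\sigma_-$.*

Thus the Student limits are asymptotically optimal, including the constant. The stronger guarantee of Theorem 1 costs a factor $\tau/z_\epsilon$, which is $1.2$ at $\epsilon=10^{-3}$ and tends to $1$ as $\epsilon\to0$. Setting $\Omega=t\sigma_-$ gives the optimal detection probability. Part (b) uses the hardest-subproblem method of [19].

*Proof of (a).* The errors of the $\bar Y_k$ are $O_P(S^{-3/8})$, which is smaller than the tolerance in (8). With probability tending to one the true parameters satisfy (8). Then $\hat r\le r$, and the fitted spectrum is within $O(S^{-1/3})$ of the true one.

The fitted parameters are bounded, since all terms are nonnegative and the exponents lie in a compact interval. Any limit point represents the limiting true spectrum. Comparing the two representations involves $g$ and at most $2r+1$ distinct powers, which are linearly independent by the argument of Lemma 3. Hence $\hat r=r$ with probability tending to one, and the parameters converge.

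The Jacobian of the fit has the independent columns $g$, $1$, $f^{\beta_j}$ and $A_jf^{\beta_j}\ln f$. It follows that $\hat\beta_j-\beta_j=O_P(S^{-1/3})$, and that the fitted weights converge to the true ones. The fitted $W_\pm$ vanishes at $0$ and has a double zero at each $\hat\beta_j$. The bias of $U_s^\pm$ is therefore

$$\sum_jA_jW_\pm(\beta_j)=O_P(S^{-2/3})=o_P(\sigma_\pm).$$

Its variance tends to $1/I_\pm$ and its fourth moment stays bounded. So $\xi_\pm=(\bar U^\pm-\Omega)/\sigma_\pm$ is asymptotically standard normal, which proves the claim for the Student limits.

For the product at $\theta=\Omega-t\sigma_-$, put $z_s=\lambda_-(U_s^--\theta)$. The fourth-moment bound gives $\max_s|z_s|\to0$ in probability. Hence

$$\sum_s\ln\varphi(z_s)=\sum_sz_s-\tfrac12\sum_sz_s^2+o_P(1)=\tau(\xi_-+t)-\tfrac12\tau^2+o_P(1).$$

This exceeds $\ln(1/\epsilon)=\tau^2/2$ with limiting probability $\Phi(t-\tau)$. Monotonicity in $\theta$ gives the claim for $\Omega_-$, and $\Omega_+$ is treated in the same way.

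*Proof of (b).* At one frequency, let $C_A=C_E$ and $C_T$ be the channel variances. Write $\mathbb EY=\sum_Xy_XC_X$, so that $v=\sum_Xy_X^2C_X^2$, with $X=A,E,T$. The perturbation

$$\delta C_X=e\,y_XC_X^2/v \tag{10}$$

changes $\mathbb EY$ by $e$. Its squared Fisher length per segment is $\sum_X(\delta C_X/C_X)^2=e^2/v$.

For the lower limit, replace $\Omega$ by $\Omega-t\sigma_-$. Since $g-\rho^-\in\mathcal V_-$, we can shift the $A_j$ and $\beta_j$ so that $a$ changes by $t\sigma_-(g-\rho^-)+O(S^{-1})$. The net change in $\mathbb EY_k$ is $e_k=-t\sigma_-\rho^-_k+O(S^{-1})$.

By Lemma 1, varying $N(f_k)$ moves $(C_A,C_T)$ along a line of constant $\mathbb EY_k$. A change of order $S^{-1/2}$ in each $N(f_k)$ therefore brings the total perturbation to the form (10). For large $S$ the new noise is admissible. The total squared Fisher length is $S\sum_ke_k^2/v_k\to t^2$.

A second-order expansion shows that the log-likelihood ratio of the two models is asymptotically normal, with variance $t^2$ and means $\pm t^2/2$. A valid lower limit exceeds $\Omega-t\sigma_-$ with probability at most $\epsilon+o(1)$ in the perturbed model. By the Neyman–Pearson lemma, it does so with probability at most $\Phi(t-z_\epsilon)+o(1)$ in the true model.

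For the upper limit, raise $\Omega$ by $t\sigma_+$ and change $a$ by $-t\sigma_+(g-\rho^+)$ to first order. We must check that this is possible within (6). Let $b$ be the coefficient of $\ln f$ in $g-\rho^+$. Orthogonality gives

$$b\,W_-'(0)=w^-\cdot(g-\rho^+)=1-I_+/I_-\ge0,$$

so $b\ge0$ by Lemma 3. The logarithmic term is thus produced by giving the white component the admissible exponent $-t\sigma_+b/A_0\le0$. The rest of the argument is unchanged. ∎

## 7. Sensitivity (MLDC 3.5 and the current LISA design)

Step-function weights give bounds that can be checked by hand. We take equal arms, $\alpha=0$ and $H_0=70\ {\rm km\,s^{-1}Mpc^{-1}}$. We measure $f$ in mHz, and spectra in units of the nominal white acceleration noise.

Let $\langle\cdot\rangle_j$ now denote the average over a band of width $\Delta_j$. In the limit of fine frequency resolution, the estimator $\sum_jc_j\langle Y\rangle_j/\sum_jc_j\langle g\rangle_j$, averaged over a time $T_{\rm obs}$ in ks, has variance

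$$\sigma^2=\frac{\sum_jc_j^2\langle v\rangle_j/\Delta_j}{T_{\rm obs}\big(\sum_jc_j\langle g\rangle_j\big)^2}. \tag{11}$$

The tabulated $c_j$ are rounded solutions of the stated linear constraints.

**MLDC 3.5.** This dataset has $L=5\times10^9$ m, $T_{\rm obs}=2097$ ks, and nominal spectra $a=1+0.01f^{-2}$ and $N=0.072f^4$ [2]. The injected signal is $\Omega g_0=1.447f$. We raise all noise spectra by 20% to cover their randomization. For $f\le4.5$, Lemma 2 and (5) then give

$$\nu\le0.01+0.026f^4,\qquad a+\Omega g\le1.2+0.012f^{-2}+1.447f+0.0159f^3 .$$

*Table 1. Weights for MLDC 3.5. Both sets annihilate $1$, $f^{-2}$ and $f^{-2}\ln f$. The set $c^+$ also annihilates $\ln f$.*

| band (mHz) | $\langle\ln f\rangle$ | $\langle f^{-2}\rangle$ | $\langle f^{-2}\ln f\rangle$ | $\langle v\rangle\le$ | $c^-$ | $c^+$ |
|---|---|---|---|---|---|---|
| 0.10–0.12 | −2.2087 | 83.333 | −184.516 | 2.9 | −0.13212 | 0.07463 |
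| 0.15–0.25 | −1.6201 | 26.667 | −44.356 | 1.7 | 0.66589 | −0.40544 |
| 0.35–0.75 | −0.6208 | 3.8095 | −2.7303 | 2.2 | −1.83377 | 1.46192 |
| 1–2 | 0.3863 | 0.5 | 0.1534 | 6.8 | 0.3 | −2.13111 |
| 2.5–4.5 | 1.2388 | 0.0889 | 0.1050 | 103 | 1 | 1 |

For $c^-$ and $c^+$ respectively, the numerator of (11) is below $81$ and $98$, and $\sum c_j\langle f\rangle_j$ equals $3.060$ and $1.034$. The two sets have three and four sign changes, so the zero count of Lemma 3 applies to them. In particular $W>0$ for $\beta>0$, and replacing $g$ by $g_0$ can only increase (11). Hence

$$\sigma_-<0.045\,\Omega,\qquad\sigma_+<0.15\,\Omega .$$

The MLDC 3.5 signal lies more than 22 standard deviations above zero, in a statistic whose mean cannot be made positive by any noise in our class. The bound on the upper error is somewhat larger than the errors obtained in [1] with known shapes.

**Current design.** We use $L=2.5\times10^9$ m and the noise curves of [6–8], with levels $3\ {\rm fm\,s^{-2}Hz^{-1/2}}$ and $15\ {\rm pm\,Hz^{-1/2}}$. In our units,

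$$a=(1+0.16f^{-2})(1+f^4/8^4),\quad N=0.03896\,(f^4+16),\quad g_0=\kappa f,\quad\kappa=3.174\times10^{10},$$

and $u=0.0524f$. At $\Omega=0$, formula (5) gives $\nu\le0.0101(f^4+16)$ for $f\le4$, and $\nu\le0.0116(f^4+16)$ for $7\le f\le10$.

This acceleration noise rises as $f^4$ at high frequency. One more sign change in the weights accommodates such terms.

*Table 2. Weights for the current design. They annihilate $1$, $f^{-2}$, $f^{-2}\ln f$ and $f^4$.*

| band (mHz) | $\langle f^{-2}\rangle$ | $\langle f^{-2}\ln f\rangle$ | $\langle f^4\rangle$ | $\langle v\rangle\le$ | $c$ |
|---|---|---|---|---|---|
| 0.10–0.15 | 66.667 | −140.901 | 0.0003 | 73.2 | −0.01562 |
| 0.2–0.5 | 10 | −12.203 | 0.0206 | 4.23 | 0.18879 |
| 0.7–1.7 | 0.8403 | 0.0187 | 2.8061 | 0.92 | −1.15587 |
| 2–4 | 0.125 | 0.125 | 99.2 | 4.52 | 1 |
| 7–10 | 0.0143 | 0.0302 | 5546.2 | 7400 | −0.01730 |

There are four sign changes, so the only zeros of $W$ are $-2$ (double), $0$ and $4$. Since $W(1)=1.530>0$, we have $W\le0$ outside $(0,4)$. With these weights, the lower limit of Theorem 1 is therefore valid for *all mixtures with exponents in $(-\infty,0]\cup[4,\infty)$*.

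Using $R\ge1$ on the positive bands and $R\le1+u^2$ on the negative bands gives $\sum c_j\langle g\rangle_j\ge1.493\,\kappa$. The numerator of (11) is below $5.09$. For four years of data,

$$\sigma<1.35\times10^{-13}.$$

The design curve also has a cross term $3.9\times10^{-5}f^2$ outside this class. Since $W(2)=6.33$, it shifts the estimate by less than $6\times10^{-15}$, and subtracting that amount from $\Omega_-$ restores the guarantee.

With $\lambda_-=\tau/(S\sigma)$ and many segments, the expansion in section 6 applies. At false-alarm probability $10^{-3}$, the detection probability reaches 50% by $\Omega\simeq\tau\sigma\simeq5\times10^{-13}$.

This result can be compared with the two extremes of noise knowledge over the same 0.1–10 mHz band:

- **Perfectly known noise.** We have $a+\nu\ge1.155+0.00998f^4$. By Lemma 2, the Fisher information at $\Omega=0$ in $A$ and $E$ is at most
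$$2T_{\rm obs}\kappa^2\int_0^\infty\frac{f^2(1+0.0064f^2)\,df}{(1.155+0.00998f^4)^2}\simeq15.7\,T_{\rm obs}\kappa^2 .$$
The $T$ channel adds less than $10^{-2}\,T_{\rm obs}\kappa^2$. The Cramér–Rao error is thus at least $2.2\times10^{-14}$, and our loss is at most a factor of about six.
- **Unrestricted noise.** Replace the signal by extra acceleration noise $\Omega g$, and adjust $N$ to keep $\nu$ fixed. This reproduces the full TDI covariance, and by (5) it lowers $N$ by at most $u^2\Omega g$. Since $N\ge0.136f^3$ and $u^2g\le1.12\times10^8f^3$, the new $N$ is positive whenever $\Omega\le10^{-9}$. Such backgrounds are exactly indistinguishable from noise, in line with [11].

Restricting the exponents therefore lowers the detectable amplitude by more than three orders of magnitude.

## 8. Moving forward: foregrounds and real-mission noise

Our factor of six is smaller than the loss of one to two orders of magnitude found in [6], but the noise classes are not nested. That work allows smooth bumps and unknown cross-spectra, and it also fits the signal's slope. We instead allow rough photodetector spectra, unbounded noise levels and arbitrary changes between segments. Analyses with known shapes or informative priors can reach lower thresholds than ours, but their error rates are not guaranteed over our noise class.

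Three assumptions matter in practice. First, the guarantees hold in the segmented Gaussian model with independent secondary noises. They do not cover spectral leakage, glitches or correlated readout errors. Second, an acceleration component $a_{\rm extra}$ outside the assumed class shifts the estimate by $w\cdot a_{\rm extra}/w\cdot g$, and must be bounded by other means. Third, as in MLDC 3.5, there is no Galactic foreground. Unresolved binaries would register as GW power, and separating them from a cosmological signal will cost sensitivity.

A natural next challenge would combine that foreground with noises drawn from (6), with undisclosed and time-dependent measures $M$.

## References

[1] Babak S et al. 2010 *Class. Quantum Grav.* **27** 084009

[2] Babak S et al. 2008 *Class. Quantum Grav.* **25** 184026

[3] Adams M R and Cornish N J 2010 *Phys. Rev. D* **82** 022002

[4] Hartwig O, Lilley M, Muratore M and Pieroni M 2023 arXiv:2303.15929

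[5] Baghi Q, Karnesis N, Bayle J-B, Besançon M and Inchauspé H 2023 arXiv:2302.12573

[6] Muratore M, Gair J and Speri L 2023 arXiv:2308.01056

[7] Karnesis N, Baghi Q, Bayle J-B and Galanis N 2026 arXiv:2601.19741

[8] Aimen N, Maturana-Russel P, Vajpeyi A, Christensen N and Meyer R 2026 arXiv:2608.20629

[9] Tinto M, Armstrong J W and Estabrook F B 2001 *Phys. Rev. D* **63** 021101

[10] Hogan C J and Bender P L 2001 *Phys. Rev. D* **64** 062002

[11] Muratore M, Hartwig O, Vetrugno D, Vitale S and Weber W J 2022 arXiv:2207.02138

[12] Armano M et al. 2024 arXiv:2405.05207

[13] Sylvestre J and Tinto M 2003 *Phys. Rev. D* **68** 102002

[14] Karlin S and Studden W J 1966 *Tchebycheff Systems: With Applications in Analysis and Statistics* (New York: Interscience)

[15] de Castro Y and Gamboa F 2012 *J. Math. Anal. Appl.* **395** 336

[16] Catoni O 2012 *Ann. Inst. H. Poincaré Probab. Statist.* **48** 1148; Waudby-Smith I and Ramdas A 2020 arXiv:2010.09686; Ramdas A and Martinez-Taboada D 2026 arXiv:2610.42058

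[17] Saumard A and Wellner J A 2014 *Statist. Surv.* **8** 45

[18] Bentkus V and Götze F 1996 *Ann. Probab.* **24** 491

[19] Donoho D L 1994 *Ann. Statist.* **22** 238; Armstrong T B and Kolesár M 2018 *Econometrica* **86** 655
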